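\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The recognition of parafree groups]
{Fox derivatives and \\ the recognition of parafree groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm which takes a finite presentation of a group $G$, tells whether $G$ has the lower central quotients of a free group and, if it has, computes a finite presentation of the largest residually nilpotent quotient of $G$. Consequently, parafree groups are recursively enumerable, and they can be recognized among all finitely presented groups with solvable word problem. The algorithm applies to the group of every link with vanishing Milnor invariants. Its stopping rule comes from Boolean combinations of coefficients of Fox derivatives.
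\end{abstract}

\maketitle

\section{Introduction}

The lower central quotients $G/\gamma_nG$ of a finitely presented group can be computed one after another, but no finite number of them shows that the intersection $\gamma_\omega G$ of the lower central series is trivial. The classical instance of this difficulty concerns Baumslag's {\it parafree groups} \cite{Ba1,Ba2}, the residually nilpotent groups with the same lower central quotients as a free group. Groups have been proved parafree family by family (see \cite{Ba1,BaCl}), and Jaikin-Zapirain and Morales found a criterion for graphs of groups with cyclic edge groups \cite{JaMo}. As far as we know, there has been no procedure for general presentations. It was not even clear that a parafree group must have a finite proof of being parafree.

The structure of these groups has recently been determined by Tursunbaev and Ignatev \cite{TI} and by Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM}, who proved the strong parafree conjecture. By \cite{IIKM}, if a finitely presented group $G$ has the lower central quotients of a free group, then $Q=G/\gamma_\omega G$ is finitely presented and hyperbolic, and its relators can be enumerated. So finitely many of the enumerated relators define $Q$. The trouble is to know when we have them all. Hyperbolicity and a solution of the word problem are not enough for this, since no finite number of queries will tell a free group from its quotient by one very long small cancellation relator.

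We solve this problem here: {\it a finite presentation of $G/\gamma_\omega G$ can be computed from one of $G$}. It follows that parafree groups are recursively enumerable, and that parafreeness is decidable whenever the word problem is. This is the form in which Groves and Wilton recognize free groups and limit groups \cite{GrWi}, and the word problem cannot be dispensed with. It also follows that the quotients $G/\gamma_\omega G$ of two links with vanishing Milnor invariants can be compared algorithmically, and that Levine's algebraic closure of a free group is effectively coherent.

The proof runs as follows. A subgroup of finite index in $Q$ maps onto $\Z$ with a free kernel, and what we need is a {\it certified} basis of this kernel. The Fox derivatives of the subgroup have expansions as Laurent series. Each coefficient of such an expansion, read modulo $2$, is a function on the Cayley graph of a finitely generated free factor of the kernel, and it changes its value across only finitely many edges. We show that these functions separate not only the vertices but also the ends of the graph. By compactness, some Boolean combination of them changes its value across exactly one prescribed edge. This can be checked by a finite computation, and it rules out relators of all lengths at once.

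The Laurent expansions are those of \cite{TI}, and go back to Kielak's work on virtual fibering \cite{Ki}. Truncating them to obtain cocycles with finite support is an idea of \cite{IIKM}, where it is combined with the theory of groups acting on trees to prove that the kernel is free. Boolean rings of cuts come from the work of Stallings and of Dicks and Dunwoody \cite{St2,DD}. What is added here is the separation of ends and its use as a stopping rule.

The results we quote are collected in Section 2. Section 3 constructs the certificate for a free basis. The main theorem and its consequences are proved in Section 4, and Section 5 has two examples and some remarks on what the method does not give.

\section{Background}

\subsection{The work of Ionin--Ivanov--Kuzminskiy--Mikhailov}

Put $\gamma_1G=G$, $\gamma_{n+1}G=[G,\gamma_nG]$ and $\gamma_\omega G=\bigcap_n\gamma_nG$. We say that a finitely generated group $G$ has {\it free nilpotent quotients} if, for some free group $F$ of finite rank $r$,
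$$G/\gamma_nG\cong F/\gamma_nF\quad\text{for all }n.$$
It is {\it parafree of rank $r$} if in addition $\gamma_\omega G=1$. All parafree groups in this paper are finitely generated.

Finitely generated nilpotent groups are Hopfian, so any map $F\to G$ which is an isomorphism on $H_1$ realizes all these isomorphisms. Hence the pro-$2$ completion of $G$ is a free pro-$2$ group. The parafree group $Q=G/\gamma_\omega G$ is residually a finite $2$-group. It is also residually torsion-free nilpotent, and therefore bi-orderable. By Stallings' theorem \cite{St1}, $G$ has free nilpotent quotients whenever $H_1(G)$ is free abelian and $H_2(G)=0$.

\begin{theorem}{\rm (\cite[Theorems B and E]{IIKM})}\label{IIKM}
Let $G$ be a finitely generated group with free nilpotent quotients, and let $Q=G/\gamma_\omega G$. Then
\begin{itemize}
\item $Q$ is finitely presented, hyperbolic and locally quasiconvex, and $H_2(Q)=0$;
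\item $\gamma_\omega G$ is the normal closure of a finite set, and $[G,\gamma_\omega G]=\gamma_\omega G$.
\end{itemize}
\end{theorem}

The next lemma is the argument by which the vanishing of Milnor's invariants is decided in \cite{IIKM}, written for an arbitrary presentation.

\begin{lemma}\label{word}
Given a finite presentation of $G$, one can decide whether $G$ has free nilpotent quotients. If it has, one can solve the word problem in $Q=G/\gamma_\omega G$.
\end{lemma}

\begin{proof}
Call a finite set $S\subset G$ {\it invisible} if $S\subset[G,\langle\!\langle S\rangle\!\rangle]$, where $\langle\!\langle S\rangle\!\rangle$ is the normal closure. Invisible sets can be enumerated, and by induction they lie in every $\gamma_nG$.

The vanishing of $H_2$ of a finitely presented group $\Phi/R$ can also be confirmed by a search. Indeed, $H_2=(R\cap[\Phi,\Phi])/[\Phi,R]$ is generated by finitely many products of the defining relators, which can be read off from their exponent sums. It is enough to exhibit each of these products as an element of $[\Phi,R]$.

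By Theorem \ref{IIKM} and Stallings' theorem, $G$ has free nilpotent quotients if and only if there is an invisible $S$ such that $G/\langle\!\langle S\rangle\!\rangle$ has free abelian $H_1$ and trivial $H_2$. We search for such an $S$. In parallel we compute the groups $G/\gamma_nG$ and search for one which is not free nilpotent of the expected rank and class. One of the two searches ends.

In the positive case, Theorem \ref{IIKM} shows that an element of $G$ is trivial in $Q$ if and only if it belongs to an invisible set. Otherwise it survives in some $G/\gamma_nG$. Again one of two searches ends.
\end{proof}

\subsection{The work of Tursunbaev--Ignatev}

From now on $k=\mathbb F_2$. For a homomorphism $\chi:W\to\Z$, the {\it Novikov ring} $\Lambda_\pm$ consists of the formal $k$-linear combinations of elements of $W$ whose support is finite in each set $\{\pm\chi\leq n\}$. We call $\chi(w)$ the {\it degree} of $w$.

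Fox derivatives are written as rows and evaluated in $kW$, with the rule $\partial(uv)=\partial u+u\,\partial v$. For a word $v$ in two families of generators $x$ and $y$ we write $\partial v=(v_x,v_y)$. Every crossed homomorphism $d$ on $W$ satisfies $d(v)=v_x\,d(x)+v_y\,d(y)$.

\begin{definition}
A frame for a parafree group $Q$ consists of
\begin{itemize}
\item a normal subgroup $W$ whose index is a power of $2$, and an epimorphism $\chi:W\to\Z$;
\item generators $x_0,\dots,x_a,y_1,\dots,y_m$ of $W$, such that $t=x_0$ has degree $1$, all the others have degree $0$, and $x_0,\dots,x_a$ give a basis of $H_1(W;k)$;
\item $m$ words in these generators, trivial in $W$, whose matrix of Fox derivatives $(V\ \,U)$ has its $m\times m$ block $U$ of $y$-derivatives invertible over both $\Lambda_+$ and $\Lambda_-$.
\end{itemize}
\end{definition}

Given a frame, put $N=\ker\chi$ and $x_{j,n}=t^nx_jt^{-n}$ for $1\leq j\leq a$ and $n\in\Z$. The group $N$ is generated by the $x_{j,n}$ and the $t^ny_it^{-n}$.

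\begin{theorem}{\rm (\cite[Lemmas 3.2, 4.1 and the proof of Theorem 1.1]{TI})}\label{TI}
Every parafree group of rank at least $2$ has a frame for which $N$ is free and
$$N=B_0*F(x_{j,n}\mid 1\leq j\leq a,\ n\notin J),$$
where $J\subset\Z$ is a finite interval and $B_0$ is finitely generated.
\end{theorem}

\section{Coefficients of Fox derivatives detect free bases}

In this section $Q$ is a parafree group with an arbitrary frame. For a word $v$ in the generators of the frame, set
$$\delta_\pm(v)=v_x-v_yU^{-1}V\in\Lambda_\pm^{\,a+1}.$$
Its coordinates are numbered from $0$ to $a$, and $\delta_\pm(x_i)$ is the standard basis vector $e_i$. Write the $i$-th coordinate of $\delta_+(v)$ as
$$\sum_n\delta_{(i,n)}(v)\,t^n,\qquad \delta_{(i,n)}(v)\in kN.$$
We refer to the pairs $c=(i,n)$ as {\it columns}.

The first part of the next lemma is equation (3.2) of \cite{TI}. We prove it because we need it for every frame our search may find, and because the same computation gives the second part.

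\begin{lemma}\label{derivation}
{\rm (1)} The maps $\delta_\pm$ vanish on all words which are trivial in $W$. Thus they are crossed homomorphisms on $W$, and each $\delta_c:N\to kN$ is a crossed homomorphism.

{\rm (2)} For every $w\in N$ with $w\neq1$, there is a column $c$ such that
$$\delta_c(w)\notin(w-1)\,kN.$$
\end{lemma}

\begin{proof}
Since $W$ is normal of $2$-power index, its pro-$2$ completion is an open subgroup of that of $Q$. So it is a free pro-$2$ group, and $x_0,\dots,x_a$ is a basis. In other words, every map from the $x_i$ to a finite $2$-group extends uniquely to $W$. Applying this to $(kP)^{a+1}\rtimes P$, where $P$ is a finite $2$-group quotient of $W$, we get a unique crossed homomorphism
$$\delta_P:W\longrightarrow(kP)^{a+1},\qquad\delta_P(x_i)=e_i.$$

Let $W_0=W$ and $W_{j+1}=W_j^2[W_j,W_j]$. These subgroups have trivial intersection. Fix $j$ and put
$$L=W/(N\cap W_j)\subset(W/W_j)\times\Z,\qquad A=kL.$$
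The image $s$ of $t^{2^j}$ is central in $L$, the groups $L_i=L/\langle s^{2^i}\rangle$ are finite $2$-groups, and $A$ is free of finite rank over $k[s^{\pm1}]$. Consider the rings
$$A_\pm=A\otimes_{k[s^{\pm1}]}k((s^{\pm1})),\qquad
\hat A=\varprojlim_i kL_i=A\otimes_{k[s^{\pm1}]}k[[s-1]].$$
Each contains $A$ and is torsion-free over $k[s^{\pm1}]$. The rings $A_\pm$ are the Novikov rings of $L$, so they receive homomorphisms from $\Lambda_\pm$. Denote the image of $\delta_\pm$ by $\delta_\pm^L$.

The maps $\delta_{L_i}$ define a crossed homomorphism $\hat\delta:W\to\hat A^{a+1}$. If $C$ is the matrix with rows $\hat\delta(y_i)$, then
$$\hat\delta(v)=v_x+v_yC,\qquad V+UC=0.$$
Because $U$ is invertible over $A_+$, right multiplication by $U$ is an injective endomorphism of the $k[s^{\pm1}]$-module $A^m$, which is free of finite rank. Hence there are a nonzero $q\in k[s^{\pm1}]$ and a matrix $U'$ over $A$ with $U'U=qI$. Then $qC=-U'V$ over $\hat A$, and $qU^{-1}=U'$ over $A_\pm$. So $q\hat\delta(v)$ and $q\delta_\pm^L(v)$ are both equal to the element $qv_x-v_yU'V$ of $A^{a+1}$. This proves that
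\begin{equation}\label{compare}
\hat\delta(v)=0\quad\Longleftrightarrow\quad\delta_\pm^L(v)=0.
\end{equation}

If $v$ is trivial in $W$, then \eqref{compare} gives $\delta_\pm^L(v)=0$ for every $j$. In each degree the support of $\delta_\pm(v)$ is finite, and it injects into $L$ when $j$ is large. Therefore $\delta_\pm(v)=0$, which is (1).

For (2), choose $j$ with $w\in W_j\setminus W_{j+1}$, so that $w$ is trivial in $L$. Suppose that $\delta_c(w)\in(w-1)kN$ for all $c$. Then $\delta_+^L(w)=0$, and $\hat\delta(w)=0$ by \eqref{compare}. The group $P=W/W_j$ is a quotient of $L_0$, so $\delta_P(w)=0$.

On the other hand, let $F'$ be the free group on the $x_i$, with subgroups $F'_j$ defined like the $W_j$. The map $F'\to W$ induces isomorphisms $F'/F'_j\cong W/W_j$ and $F'_j/F'_{j+1}\cong W_j/W_{j+1}$. The restriction of $\delta_P$ to $W_j$ is a homomorphism to a $k$-vector space, so it factors through $W_j/W_{j+1}$. On $F'_j$ it is the row of Fox derivatives evaluated in $kP$. This row is the mod $2$ homology class of the corresponding loop in the Cayley graph of $P$, whose fundamental group is $F'_j$. Thus $\delta_P$ is injective on $W_j/W_{j+1}$, a contradiction.
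\end{proof}

We will use Cayley graphs in the following way. The Cayley graph of a group with a generating family $(b_l)$ has one edge $(g,l)$ from $g$ to $gb_l$ for each $g$ and $l$. The family is a free basis exactly when this graph is a tree. The {\it coboundary} of a $k$-valued function on the group is the set of edges whose two ends have different values. If the coboundary of some function is a single edge, then that edge and all its translates are bridges, that is, removing any one of them disconnects the graph.

Now take elements $b_1,\dots,b_\ell\in N$ and an integer $e\geq0$. Let $B=\langle b_1,\dots,b_\ell\rangle$, and let $\cB$ be the family consisting of the $b_l$ and the $x_{j,n}$ with $|n|>e$. Consider two conditions.
\begin{itemize}
\item[(C1)] The subgroup $\langle\cB\rangle$ contains the elements $y_i$, the elements $x_{j,n}$ with $|n|\leq e$, and the elements $t^{\pm1}b_lt^{\mp1}$.
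\item[(C2)] For every $l$, the coordinates $1,\dots,a$ of $\delta_+(b_l)$ are supported in degrees $\geq-e$, and those of $\delta_-(b_l)$ in degrees $\leq e$.
\end{itemize}
The following is a version of \cite[Lemma 4.1]{TI} with hypotheses that can be checked.

\begin{lemma}\label{split}
If {\rm (C1)} and {\rm (C2)} hold, then
$$N=B*F(x_{j,n}\mid 1\leq j\leq a,\ |n|>e).$$
\end{lemma}

\begin{proof}
By (C1), the subgroup $\langle\cB\rangle$ is normalized by $t$ and contains all the $x_j$ with $j\geq1$ and all the $y_i$. So it is $N$.

Since $\delta_\pm(t^n)$ has only a $0$-th coordinate, we have for $i\geq1$
\begin{equation}\label{xjn}
\text{the $i$-th coordinate of }\delta_\pm(x_{j,n})=
\begin{cases}t^n&\text{if }i=j,\\ 0&\text{if }i\neq j.\end{cases}
\end{equation}
Fix $j\geq1$ and $n<-e$. For $g\in N$, let $\varphi(g)$ be the coefficient of $t^n$ in the $j$-th coordinate of $\delta_+(g)$. For $z\in\cB$, the difference $\varphi(gz)-\varphi(g)$ is the coefficient of $g^{-1}t^n$ in the $j$-th coordinate of $\delta_+(z)$. By (C2) and \eqref{xjn}, it is nonzero exactly when $z$ is the generator $x_{j,n}$ and $g=1$. So the edges labeled $x_{j,n}$ are bridges in the Cayley graph of $(N,\cB)$. For $n>e$, use $\delta_-$ in the same way.

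A closed path which crosses a bridge must cross it again in the opposite direction. Taking an innermost such pair, we see that a relator involving some $x_{j,n}\in\cB$ contains a subword $z^{\pm1}uz^{\mp1}$, where $z$ is one of these generators and $u$ is a word in the $b_l$ which is trivial in $B$. Hence no nonempty reduced word of the free product is trivial in $N$.
\end{proof}

It remains to certify that $b_1,\dots,b_\ell$ is a free basis of $B$. Let $\Gamma$ be the Cayley graph of $B$ for these generators.

\begin{definition}
For a column $c$ and an element $h\in N$, the wall $\varphi_{c,h}:B\to k$ is the function whose value at $g$ is the coefficient of $h$ in $\delta_c(g)$.
\end{definition}

Since $\delta_c(gb_l)-\delta_c(g)=g\,\delta_c(b_l)$, the coboundary of $\varphi_{c,h}$ in $\Gamma$ is the finite set
\begin{equation}\label{cob}
\{(g,l)\mid g\in B,\ g^{-1}h\in\operatorname{supp}\delta_c(b_l)\}.
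\end{equation}
Our third condition is the following.
\begin{itemize}
\item[(C3)] For every $l$, there are finitely many walls $\varphi_1,\dots,\varphi_p$ and a function $\theta:k^p\to k$ such that the coboundary of $\theta(\varphi_1,\dots,\varphi_p)$ in $\Gamma$ is the single edge $(1,l)$.
\end{itemize}

\begin{theorem}\label{walls}
The elements $b_1,\dots,b_\ell$ of $N$ form a free basis of $B$ if and only if {\rm (C3)} holds.
\end{theorem}

\begin{proof}
If (C3) holds, every edge of $\Gamma$ is a bridge, so $\Gamma$ is a tree.

Conversely, suppose that $\Gamma$ is a tree. Let $\bar\Gamma=B\cup\partial B$ be its vertex set compactified by the ends. A wall has finite coboundary, so it extends to a locally constant function on $\bar\Gamma$. We will show that the walls separate the points of $\bar\Gamma$.

\medskip
\noindent{\it Step 1. Choice of finitely many columns.}
Fix a bi-order on $N$, and let $\cD=k((N))\supset kN$ be the Malcev--Neumann division ring of series with well-ordered support \cite{Ne}. The vectors $(\delta_c(b_1),\dots,\delta_c(b_\ell))$ span a right $\cD$-subspace of $\cD^\ell$. Choose a finite set $\Omega$ of columns whose vectors span it. Then for every column $c$ there are $\lambda_{c',c}\in\cD$ with
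\begin{equation}\label{span}
\delta_c(g)=\sum_{c'\in\Omega}\delta_{c'}(g)\,\lambda_{c',c},\qquad g\in B.
\end{equation}
Indeed, both sides are crossed homomorphisms, and they agree on the generators.

We claim that for every $\zeta\in(kN)^\Omega$ the subgroup
$$H_\zeta=\{g\in B\mid\delta_{c'}(g)=(g-1)\zeta_{c'}\text{ for all }c'\in\Omega\}$$
is cyclic. If not, being a free group, it contains nontrivial elements $w,w'$ with $\langle w\rangle\cap\langle w'\rangle=1$. For a column $c$, put $\eta=\sum_{c'}\zeta_{c'}\lambda_{c',c}\in\cD$. By \eqref{span},
$$\eta=(w-1)^{-1}\delta_c(w)=(w'-1)^{-1}\delta_c(w').$$
The series $(w-1)^{-1}$ is supported in $\langle w\rangle$. So the support of $\eta$ lies in finitely many cosets $\langle w\rangle h$, and likewise in finitely many cosets $\langle w'\rangle h'$. A coset of the first kind meets one of the second kind in at most one point, and hence $\eta\in kN$. Thus $\delta_c(w)\in(w-1)kN$ for every $c$, contrary to Lemma \ref{derivation}(2).

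\medskip
\noindent{\it Step 2. Separation.}
For $\xi\in\bar\Gamma$, define the formal sum
$$\delta_c(\xi)=\sum_{h\in N}\varphi_{c,h}(\xi)\,h.$$
Suppose that $\xi\neq\xi'$ and $\delta_c(\xi)=\delta_c(\xi')$ for all $c$. If both points are vertices, then $w=\xi^{-1}\xi'$ has $\delta_c(w)=0$ for all $c$, which Lemma \ref{derivation}(2) forbids. So we may assume that $\xi'$ is an end. Let $(g_n)$ be the successive vertices of the geodesic from $\xi$ to $\xi'$, indexed by $n\geq0$ or by $n\in\Z$. Put
$$\zeta_c(n)=g_n^{-1}\bigl(\delta_c(g_n)-\delta_c(\xi)\bigr).$$

For fixed $c$, the sequence $\zeta_c(n)$ takes finitely many values, all in $kN$. To see this, let $S$ be the union of the supports of the $\delta_c(b_l^{\pm1})$. Then $\delta_c(g_{i+1})-\delta_c(g_i)$ is supported in $g_iS$. Summing along the geodesic from $\xi$ to $g_n$, we find that $g_n\zeta_c(n)$ is supported in $\bigcup_{i<n}g_iS$. Since $\delta_c(\xi)=\delta_c(\xi')$, summing from $g_n$ to $\xi'$ shows that it is also supported in $\bigcup_{i\geq n}g_iS$. If $g_iS$ meets $g_{i'}S$, then $g_i^{-1}g_{i'}$ lies in the finite set $SS^{-1}\cap B$, so $|i-i'|\leq R$ for a constant $R$. Therefore $\zeta_c(n)$ is supported in the product of the ball of radius $R$ in $B$ with $S$. This set is finite and independent of $n$, and the field $k$ is finite.

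Moreover, if $\zeta_c(n)=\zeta_c(n')=\zeta$ and $g=g_n^{-1}g_{n'}$, then
\begin{equation}\label{fix}
\delta_c(g)=g_n^{-1}\bigl(\delta_c(g_{n'})-\delta_c(g_n)\bigr)=(g-1)\zeta.
\end{equation}

Choose an infinite set $M$ of indices on which $\zeta_c(n)$ is constant for each $c\in\Omega$. By \eqref{fix} and Step 1, the elements $g_n^{-1}g_{n'}$ with $n,n'\in M$ all lie in one cyclic group $\langle w\rangle$, with $w\neq1$. Now let $c$ be any column. There are distinct $n,n'\in M$ with $\zeta_c(n)=\zeta_c(n')=\zeta$. Exchanging them if necessary, we have $g_n^{-1}g_{n'}=w^d$ with $d>0$. Then \eqref{fix} reads
$$(1+w+\dots+w^{d-1})\,\delta_c(w)=(1+w+\dots+w^{d-1})(w-1)\zeta.$$
As $kN$ is a domain, $\delta_c(w)=(w-1)\zeta$. The element $w$ does not depend on $c$, so this contradicts Lemma \ref{derivation}(2). Hence the walls separate the points of $\bar\Gamma$.

\medskip
\noindent{\it Step 3. Compactness.}
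The edge $(1,l)$ divides $\bar\Gamma$ into two compact open sets $Y$ and $Y'$. By Step 2, the open sets
$$\{(\xi,\xi')\mid\varphi(\xi)\neq\varphi(\xi')\},\qquad\varphi\text{ a wall},$$
cover $Y\times Y'$. So finitely many of them do, corresponding to walls $\varphi_1,\dots,\varphi_p$. The indicator function of $Y$ then has the form $\theta(\varphi_1,\dots,\varphi_p)$, and its coboundary is the edge $(1,l)$.
\end{proof}

\section{Parafree groups are recognizable}

We can now prove our main result.

\begin{theorem}\label{main}
There is an algorithm which, given a finite presentation of a group $G$, decides whether $G$ has free nilpotent quotients and, if it has, outputs finitely many words whose normal closure is $\gamma_\omega G$.
\end{theorem}

\begin{proof}
By Lemma \ref{word}, we may assume that $G$ has free nilpotent quotients and that we can solve the word problem in $Q=G/\gamma_\omega G$. If $H_1(G)$ has rank at most $1$, then $\gamma_\omega G=\gamma_2G$ and we output the commutators of the generators. So let the rank be at least $2$.

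The algorithm searches for a frame, a tuple $b_1,\dots,b_\ell\in N$ and an integer $e$ satisfying (C1), (C2) and (C3). We check that these conditions have finite witnesses, that the search succeeds, and that its result gives a presentation of $Q$.

\medskip
\noindent{\it The conditions have finite witnesses.}
The subgroup $W$ is specified by an epimorphism from $G$ to a finite $2$-group, and its preimage $\widetilde W$ in $G$ has a computable presentation. Every homomorphism from $\widetilde W$ to a finite $2$-group kills $\gamma_\omega G$, because its kernel contains a normal subgroup of $2$-power index in $G$. It follows that
$$\operatorname{Hom}(W,\Z)=\operatorname{Hom}(\widetilde W,\Z),\qquad H_1(W;k)=H_1(\widetilde W;k).$$
So the conditions on $\chi$ and on $H_1(W;k)$ can be checked. That the $x_i$ and $y_i$ generate $W$ is witnessed by words in them representing the generators of $\widetilde W$. The word problem in $Q$ lets us check such equalities, verify the $m$ relators, and compute in $kW$.

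The matrix $U$ is invertible over $\Lambda_\pm$ if and only if there is a matrix $C_\pm$ over $kW$ such that $I-UC_\pm$ and $I-C_\pm U$ are supported in $\{\pm\chi>0\}$. In one direction we truncate $U^{-1}$, and in the other we sum a geometric series. Given $C_\pm$, this series lets us compute $\delta_\pm(g)$ in any prescribed degree. It also gives a lower bound for the degrees occurring in $\delta_+(g)$ and an upper bound for those in $\delta_-(g)$. Thus (C2) can be checked. Condition (C1) is witnessed by finitely many words in $\cB$.

Once (C1) and (C2) are verified, membership in $B$ is decidable. For $g\in N$, find a word in $\cB$ representing $g$ and delete the letters $x_{j,n}$. By Lemma \ref{split}, this computes the image $\pi(g)$ under a retraction of $N$ onto $B$, and $g\in B$ if and only if $\pi(g)=g$. We can therefore list the coboundary \eqref{cob} of any wall. The coboundary of $\theta(\varphi_1,\dots,\varphi_p)$ lies in the union of those of the $\varphi_i$, and we find it by evaluating the walls at the ends of these finitely many edges. So a witness for (C3) can be checked too.

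\medskip
\noindent{\it The search succeeds.}
Take the frame of Theorem \ref{TI} and a basis of the free group $B_0$. Choose $e$ so large that $J\subset[-e,e]$ and that (C2) holds for the elements of this basis. Adjoin to the basis the $x_{j,n}$ with $n\in[-e,e]\setminus J$, and call the resulting tuple $b_1,\dots,b_\ell$. By \eqref{xjn}, condition (C2) still holds. The family $\cB$ is a free basis of $N$, so (C1) holds, and (C3) holds by Theorem \ref{walls}.

\medskip
\noindent{\it The result gives a presentation.}
Whatever data the search finds, Lemma \ref{split} and Theorem \ref{walls} show that $\cB$ is a free basis of $N$. So $W=N\rtimes\langle t\rangle$ is presented by the generators $t$ and $\cB$ and the relations
$$tb_lt^{-1}=\beta_l,\qquad t\,x_{j,-e-1}\,t^{-1}=\beta'_j,$$
$$t\,x_{j,n}\,t^{-1}=x_{j,n+1}\quad(n\geq e+1\text{ or }n\leq-e-2).$$
Here $\beta_l$ and $\beta'_j$ are the words in $\cB$ supplied by (C1) for $tb_lt^{-1}$ and $x_{j,-e}$. The last family of relations eliminates all the $x_{j,n}$ except $x_{j,\pm(e+1)}$, and leaves a finite presentation of $W$.

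Choose a transversal for $W$ in $Q$. Using the word problem, we find words in the generators of $W$ which describe conjugation by the transversal and its multiplication table. They give a finite presentation of the extension $Q$ of $W$ by $Q/W$. Finally, we express the generators of this presentation and those of $G$ in terms of each other, as elements of $Q$. Tietze transformations then produce a finite presentation of $Q$ on the generators of $G$. Its relators normally generate $\gamma_\omega G$.
\end{proof}

\begin{corollary}\label{recognize}
The finite presentations of parafree groups form a recursively enumerable set. There is an algorithm which, given a finite presentation of a group and a solution of its word problem, decides whether the group is parafree.
\end{corollary}

\begin{proof}
A group $G$ is parafree if and only if it has free nilpotent quotients and all the words produced by Theorem \ref{main} are trivial in $G$. The first condition is decidable. The second can always be confirmed by a search, and it is decided by a solution of the word problem.
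\end{proof}

In particular, parafreeness is decidable from the presentation alone among residually finite groups, among hyperbolic groups and among fundamental groups of compact $3$-manifolds, since each of these classes has uniformly solvable word problem.

\begin{corollary}\label{rank}
Given a finite generating set of a parafree group $Q$, its rank $r$, and an enumeration of its relators, one can compute a finite presentation of $Q$.
\end{corollary}

\begin{proof}
Collect relators until the group $G$ they define has $H_1(G)\cong\Z^r$. Choose a map $F\to G$, with $F$ free of rank $r$, which is an isomorphism on $H_1$. The maps
$$F/\gamma_nF\longrightarrow G/\gamma_nG\longrightarrow Q/\gamma_nQ$$
are onto, and their composite is an isomorphism. Hence $G$ has free nilpotent quotients and $Q=G/\gamma_\omega G$. Now apply Theorem \ref{main}.
\end{proof}

By Milnor \cite{Mi}, the group of a link in $S^3$ has free nilpotent quotients when all the $\bar\mu$-invariants of the link vanish. No nilpotent quotient distinguishes two such groups if the links have the same number of components, but the quotients $G/\gamma_\omega G$ may differ.

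\begin{corollary}
From a diagram of a link with vanishing $\bar\mu$-invariants and group $G$, one can compute a finite presentation of $G/\gamma_\omega G$. It is decidable whether two such links give isomorphic groups $G/\gamma_\omega G$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the Wirtinger presentation. The resulting groups are hyperbolic by Theorem \ref{IIKM}, and the isomorphism problem for hyperbolic groups is solvable \cite{DaGu}.
\end{proof}

For the last consequence, let $F$ be free of finite rank. Consider a system of equations $y_i=v_i$, $1\leq i\leq m$, where $v_i\in F*F(y_1,\dots,y_m)$ and every unknown has exponent sum zero in every $v_i$. Such a system has a unique solution in the pronilpotent completion $\widehat F$, and we call its coordinates {\it algebraic elements}. By \cite[Corollary E.1]{IIKM}, these elements form the acyclic closure of $F$ \cite{Sa}, which contains Levine's algebraic closure \cite{Le}.

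\begin{corollary}
Given finitely many algebraic elements of $\widehat F$, each specified by a system of equations, one can compute a finite presentation of the subgroup they generate. One can also decide whether another given algebraic element belongs to this subgroup.
\end{corollary}

\begin{proof}
Combine the systems into one, and let $G=\langle F,y_i\mid y_i=v_i\rangle$. Then $H_1(G)=H_1(F)$ and $H_2(G)=0$. By Stallings' theorem $\widehat G=\widehat F$, and all the given elements lie in the image $Q=G/\gamma_\omega G$ of $G$. Theorem \ref{main} gives a presentation of $Q$, which is hyperbolic and locally quasiconvex. From a presentation of a hyperbolic group and generators of a quasiconvex subgroup, one can compute a quasiconvexity constant \cite{Ka}. This constant solves the membership problem for the subgroup, and it bounds the length of the relators needed to present the subgroup.
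\end{proof}

\section{Two examples and some comments}

The first example shows why condition (C3) is needed.

\medskip
\noindent{\bf Example 5.1.} Write $y_n=t^nyt^{-n}$, and let
$$G=\langle t,x,y\mid y_0y_1^{-1}y_2=1\rangle.$$
This is the free product of the trefoil group and $\Z$, and it has the nilpotent quotients of the free group on $t$ and $x$. Give $t$ degree $1$, and give $x$ and $y$ degree $0$. The elements of degree $0$ form a free group on $y_0$, $y_1$ and the $t^nxt^{-n}$. The Fox derivative of the relator with respect to $y$ is
$$U=1+y_0y_1^{-1}t+y_0y_1^{-1}t^2,$$
which is invertible in both Novikov rings because its extreme terms are units. So $G$ itself has all the structure described in Theorem \ref{TI}. Yet $G$ is not parafree, since $y\in\gamma_\omega G$. In $Q$, the tuple $(y_0,y_1,x)$ satisfies (C1) and (C2) with $e=0$, and only (C3) rejects it.

\medskip
The second example shows that Corollary \ref{recognize} is best possible.

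\medskip
\noindent{\bf Example 5.2.} Let $G=F*A$, where $F$ is free of finite rank and $A$ is a finitely presented perfect group. Then $G$ has free nilpotent quotients, and $\gamma_\omega G$ is the normal closure of $A$. So $G$ is parafree if and only if $A$ is trivial. Triviality is undecidable for finitely presented groups \cite{Ra}. It remains so for perfect ones, since $H_1$ is computable. Hence the set of finite presentations of parafree groups is not recursive, although Theorem \ref{main} computes $G/\gamma_\omega G$ for all these groups.

\medskip
The rank cannot be omitted from Corollary \ref{rank} either. Finitely many answers to the word problem do not distinguish a free group of rank $3$ from a free group of rank $2$ whose third generator is a suitable very long word in the other two.

Our algorithm is a search, and its termination rests on the compactness argument in Theorem \ref{walls}. We have no explicit bound on its running time or on the length of the relators it finds.

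We also do not decide residual nilpotence in general. The freeness of the pro-$2$ completion is used in Lemma \ref{derivation}, to know that the walls are defined on $Q$ before all the relators of $Q$ are known. For a two-generator one-relator group whose relator lies in the commutator subgroup, that completion is not free, and we have no substitute for the walls. This seems to be the natural case to look at next.

\begin{question}
Is the largest residually torsion-free nilpotent quotient of a one-relator group always finitely presented, and can a presentation of it be computed from the relator?
\end{question}

\end{document}
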